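# Dynkin games with a privately known drift: value, reflecting equilibria and resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Ekström and Glover introduced a zero-sum stopping game in which only one player knows the drift of the observed diffusion. They proposed an equilibrium in which the informed player reflects her opponent's belief at free boundaries and the opponent stops at a hitting time, and they confirmed it in one example. We prove that their game always has a value with the uninformed player restricted to ordinary stopping times. We then prove that the reflecting equilibrium exists for general payoffs, under integrability and explicit non-degeneracy conditions on the data. No monotonicity, convexity or scaling property of the payoffs is assumed. Finally, we give bounded analytic payoffs that violate only our non-resonance condition and for which the uninformed player must randomise.

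## 1. Introduction

### 1.1 The game

Let $\theta\in\{0,1\}$ and
$$dX_t=\mu_\theta(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x.$$
The coefficients are locally Lipschitz, $\sigma>0$, and $X$ never leaves an open interval $I$. Both players observe $X$. Player 2 also knows $\theta$, her *type*. Player 1 knows only the prior odds $\varphi\in(0,\infty)$ of $\{\theta=1\}$.

Player 1 chooses a time $\tau$ and Player 2 a time $\gamma$. Player 2 then pays
$$e^{-r\tau}f_\theta(X_\tau)1_{\{\tau<\gamma\}}+e^{-r\gamma}g_\theta(X_\gamma)1_{\{\gamma\le\tau,\ \gamma<\infty\}},$$
where $r\ge0$ and $f_i\le g_i$ are continuous. Type $i$ may randomise. Her strategy is an adapted conditional distribution function $\Gamma^i$. If $\Phi_t$ denotes the posterior odds given the path of $X$, the odds given also that Player 2 has not stopped are
$$\Phi^*_t=\Phi_t\,\frac{1-\Gamma^1_t}{1-\Gamma^0_t}.$$

The game of [DEG] is the case $r=0$, $f_i=f\ge0$, $g_i=g$, with Player 1 restricted to finite *pure* (non-randomised) stopping times.

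### 1.2 Previous results

[DEG] prove that a sufficiently smooth solution of a quasi-variational inequality, together with an associated reflected process, yields a saddle point. They solve the inequality for linear payoffs and geometric Brownian motion. They leave general solvability open, and they state the expectation that a value exists without randomisation by Player 1.

De Angelis, Merkulov and Palczewski [DMP] prove that a saddle point exists when *both* players randomise. They also show that, for general filtrations, the value can be lost if the uninformed player may not randomise [DMP, Prop. 6.2]. De Angelis, Palczewski and Smith [DPS] characterise randomised saddle points by martingale conditions, and connect these informally to the system of [DEG].

De Angelis, Hobson and Palczewski [DHP] construct an equilibrium in a related game under monotonicity and sign conditions. They note that neither [DMP] nor [DPS] constructs equilibria in general diffusive models. For privately known payoffs, Grün [G] characterises the value and gives an optimal strategy for the informed player. Gensbittel and Grün [GG] treat privately observed Markov chains.

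### 1.3 New results

**Theorem 1.** *For all continuous $g\ge f\ge0$, the game of [DEG] has a value, and Player 2 has an optimal strategy.*

No integrability is needed. Section 2 proves this for any finite number of types and for non-Markovian payoffs.

For the construction of equilibria, put
$$\mathcal L_i=\tfrac12\sigma^2\partial_{xx}+\mu_i\partial_x-r,\qquad H'=\frac{\mu_1-\mu_0}{\sigma^2},\qquad h=-\tfrac12\sigma^2H''-\tfrac12(\mu_0+\mu_1)H'.$$
Girsanov's theorem and Itô's formula give
$$\Phi_t=\varphi\,e^{H(X_t)-H(x)+A_t},\qquad A_t=\int_0^th(X_s)\,ds.\tag{1}$$
We use three assumptions.

**(A) Integrability.** We have $f_i<g_i$. Given $\theta=i$, and for every starting point, $\Theta^i=\sup_te^{-rt}(|f_i|+|g_i|)(X_t)$ has a finite moment of some order greater than one. Moreover $e^{-rt}f_i(X_t)\to0$ and $e^{-rt}g_i(X_t)$ converges, almost surely. This holds, for example, for bounded payoffs when $r>0$.

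**(B) The belief is not locally a function of $X$.** We have $\mu_i,\sigma\in C^2$ and $h\neq0$ almost everywhere.

**(C) Non-resonance.** Let $O\subset I$ be an open set containing every $x$ at which immediate stopping is optimal for Player 1 under some prior, possibly degenerate. The choice $O=I$ is always allowed. On $O$ we have $f_i\in C^3$ and $g_i\in C^2$, and the pairs
$$(p_0,q_0)=\big(\mathcal L_0f_0,\ e^{H}[\mathcal L_1f_1+h(g_1-f_1)]\big),$$
$$(p_1,q_1)=\big(\mathcal L_1f_1,\ e^{-H}[\mathcal L_0f_0-h(g_0-f_0)]\big)$$
satisfy $p_iq_i'-p_i'q_i\ne0$ almost everywhere.

For real-analytic data, (B) and (C) say only that $h\not\equiv0$ and that neither pair is linearly dependent.

Let $V(x,m)$ be the value when both players may randomise, extended homogeneously to weights $m=(m^0,m^1)\in\mathbb R^2_+$ on the two types. Define
$$K(x)=\{y\in\mathbb R^2:\ m\cdot y\le V(x,m)\text{ for all }m\ge0\},$$
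$$\partial V(x,m)=\{y\in K(x):m\cdot y=V(x,m)\},\qquad u^i(x,m)=\max\{y^i:y\in\partial V(x,m)\}.$$
Thus $u^i$ is the right derivative of $V$ in $m^i$. Writing $\varphi$ for $m=(1,\varphi)$, set
$$\beta_0(x)=\sup\{\varphi\ge0:u^0(x,\varphi)=g_0(x)\},\qquad \beta_1(x)=\inf\{\varphi\ge0:u^1(x,\varphi)=g_1(x)\},$$
$$S=\{(x,\varphi):u^0=f_0,\ u^1=f_1\},\qquad D=\{x:(g_0,g_1)(x)\in K(x)\},$$
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

**Theorem 2.** *Assume (A)–(C). For every $(x,\varphi)$ there is a saddle point $(\tau^*,\Gamma)$ in which $\tau^*\le\infty$ is pure. With $T=\inf\{t:\Gamma^0_t\vee\Gamma^1_t=1\}$, it has the following properties.*

1. ***Reflection.** On $[0,T)$ we have $\beta_0(X)\le\Phi^*\le\beta_1(X)$, and $\Gamma^i$ increases only when $\Phi^*=\beta_i(X)$. Both types stop when $X$ enters $D$. If only one type survives $T$, she stops as in the complete-information game.*
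2. ***Hitting time.** If $(X,\Phi^*)$ enters $S$ before $T$, then $\tau^*$ is the entry time. Otherwise $\tau^*\ge T$.*
3. ***Continuation values.** Choose $v(x,\varphi)\in\partial V(x,\varphi)$ with $v^i=g_i$ wherever $u^i=g_i$. Given $\theta=i$, the process $e^{-rt}v^i(X_t,\Phi_t^*)$ coincides on $(0,\tau^*\wedge T)$ with a continuous martingale. On $\{0<\tau^*<T\}$ that martingale equals $e^{-r\tau^*}f_i(X_{\tau^*})$ at $\tau^*$.*

*Moreover, in every randomised saddle point, Player 1 stops during $(0,T)$ only when $(X,\Phi^*)\in S$.*

Part 3 is the martingale form of the equations and boundary conditions for the two continuation values in [DEG].

**Theorem 3.** *Let $r=0$, $\sigma=1$, $\mu_0=-2$ and $\mu_1=1$. There are real-analytic functions $0<f<g<1$ for which the game of [DEG] has no saddle point whenever $\varphi>e^{3x}$. The equivalent payoffs $f_i=f-i$, $g_i=g-i$ satisfy (A) and (B), and Player 1 has no optimal pure stopping time, finite or not.*

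So the verification theorem of [DEG] cannot always be applied, and (C) cannot be dropped.

**Example: the game put [K] with an informed seller.** Let $X$ be a geometric Brownian motion with growth rate $\mu_\theta$ and volatility $\sigma$. Take $r>0$, $f=(k-x)^+$ and $g=f+\delta$ with $\delta>0$. With $c=(\mu_1-\mu_0)/\sigma^2$, we have $e^H=x^c$ and $h=c(\sigma^2-\mu_0-\mu_1)/2$. The value is positive, so we may take $O=(0,k)$, where $\mathcal L_if=-rk+(r-\mu_i)x$. Comparing lowest powers of $x$ shows that Theorem 2 applies whenever $h\ne0$ and $|h|\delta\ne rk$.

**Scope.** The boundaries are defined through $V$ and are not in closed form. We do not claim the $C^2$ regularity assumed in [DEG]. Theorem 2 does not cover $h\equiv0$, nor the linear example of [DEG], which fails (A).

**Idea of the proof.** Player 1 can need randomisation only at a kink of $V(x,\cdot)$. The term $A_t$ in (1) keeps the belief away from kinks unless Player 2 is indifferent. Simultaneous indifference of both players on a set of positive measure forces a differential identity, which (C) excludes.

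The use of vector payoffs goes back to Blackwell and to Aumann and Maschler [AM]. Replacing a lottery by noise in the filtration also appears, for discrete-time games with symmetric information, in [SST].

## 2. Existence of the value

Let $P^i$ be the law of $X$ given $\theta=i$. We work under $P=(P^0+P^1)/2$, with the augmented filtration $(\mathcal F_t)$ of $X$. Let $Z^i_t\in(0,2)$ be the density process of $P^i$. Since $P$ is locally equivalent to $P^0$, all martingales are continuous and all stopping times are predictable. The innovation process is a Brownian motion. We write $E_\rho$ for conditioning on $\mathcal F_\rho$. Vector inequalities are coordinatewise.

Put
$$F^i_t=e^{-rt}Z^i_tf_i(X_t),\qquad G^i_t=e^{-rt}Z^i_tg_i(X_t).$$
We encode a strategy of Player 2 by $a^i=m^i(1-\Gamma^i)$. This process is adapted, right-continuous, nonnegative and nonincreasing, with $a_{0-}=m$. By stopping at $\tau$, Player 1 receives $ER_\tau$, where
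$$C_t=\int_{[0,t]}G\cdot|da|,\qquad R_t=a_t\cdot F_t+C_t,\qquad R_\infty=C_\infty.$$
A randomised strategy of Player 1 is encoded by its scalar survival process $b$, with $b_{0-}=1$.

We use two known facts.

**Minimax** [DMP, Theorems 2.5 and 2.6]. Suppose that the two payoff processes of a zero-sum stopping game are continuous on a closed horizon, possibly $[0,\infty]$, and have integrable suprema. Suppose that each player prefers the other to stop first, with the tie payoff in between. Then a saddle point in randomised stopping times exists for arbitrary filtrations of the players. This also holds conditionally on common initial information.

**Compactness.** By Mazur's lemma, every sequence of strategies has forward convex combinations that converge $P\otimes dt$-a.e. to a strategy. Almost surely, they converge at every continuity point of the limit. If $\tau$ is a finite stopping time, then for almost every $\eta>0$ the time $\tau+\eta$ is a.s. such a point.

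Theorem 1 is a special case of the following result.

**Proposition 2.1.** *Consider any filtration satisfying the usual conditions and carrying a Brownian motion $W$. Let there be finitely many types, with continuous adapted payoffs $0\le F^i\le G^i$ and $G_0$ bounded. Then, over finite pure $\tau$,*
$$\underline v:=\sup_\tau\inf_aER_\tau=\min_a\sup_\tau ER_\tau .$$

*Proof.* **Step 1: purification.** Suppose that $F$ and $G$ are bounded and that $b$ vanishes by a fixed time. We show that a bounded pure time guarantees almost as much as $b$ against every type.

Postponing all stops to a fine deterministic grid loses at most the expected oscillation of $F$ over one mesh, because $G\ge F$. So assume that $b$ jumps only on a finite grid. We remove its lotteries backwards.

Suppose that at the grid time $t$, Player 1 stops with $\mathcal F_t$-measurable probability $\lambda$, and otherwise uses a pure time $\tau'$ no earlier than the next grid time. Before that grid time, let $Y^i_s\le G^i_s$ be the minimal conditional cost of type $i$ against $\tau'$. It is a bounded right-continuous Snell envelope. The minimal cost of continuing beyond $t$ is $\lambda F^i_t+(1-\lambda)Y^i_t$.

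Construct from $W_{t+\varepsilon}-W_t$ a uniform variable independent of $\mathcal F_t$. Stop at $t+\varepsilon$ if this variable is at most $\lambda$, and otherwise use $\tau'$. Since $F,Y\le G$, every reply that continues beyond $t$ now costs at least
$$\lambda F^i_t+(1-\lambda)Y^i_t-E_t\Delta_\varepsilon,$$
where $\Delta_\varepsilon$ is the sum of the oscillations of $F^i,G^i,Y^i$ on $[t,t+\varepsilon]$. The cost of earlier replies is unchanged, and $E\Delta_\varepsilon\to0$. Finitely many such replacements give a pure time.

**Step 2: localisation.** Let $\rho_n=n\wedge\inf\{t:\max_iG^i_t\ge n\}$. Freeze $F$ and $G$ at $\rho_n$, and end the game at time $n+1$ with payoff $F$. This game has a saddle point $(a^n,b^n)$, with value $v_n$.

Step 1 gives a pure $\tau$ guaranteeing $v_n-\varepsilon$ in the frozen game. Then $\tau\wedge\rho_n$ guarantees the same in the original game. Indeed, a reply $\gamma$ corresponds in the frozen game to the reply equal to $\gamma$ on $\{\gamma\le\rho_n\}$ and to $\infty$ elsewhere. Hence $v_n\le\underline v$.

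It follows that $a^n$ satisfies $E[R_\tau1_{\{\tau\le\rho_n\}}]\le\underline v$ for every $\tau$. Let $a$ be a limit of forward convex combinations of the $a^n$. Fatou's lemma gives $ER_{\tau+\eta}\le\underline v$ under $a$, for every finite $\tau$ and almost every $\eta>0$. Let $\eta\downarrow0$ and apply Fatou's lemma again. ∎

## 3. Vector payoffs and a duality inequality

This section uses only (A). We have $|F^i_t|+|G^i_t|\le E_t[Z^i_\infty\Theta^i]$. Hence $\Theta=\sup_t(|F_t|+|G_t|)$ lies in some $L^p(P)$ with $p>1$, the process $G$ converges, and $F_t\to F_\infty:=0$.

**Conventions.** Statements at a stopping time $\rho$ refer to $\{\rho<\infty\}$. We can therefore restrict to an event of $\mathcal F_\rho$ by setting $\rho=\infty$ outside it. "Near $\rho$" means on a random interval $[\rho,\rho+\varepsilon)$. If a progressively measurable property holds near $\rho$, announcing its first failure gives a stopping time $\rho'\ge\rho$, with $P(\rho'>\rho)>0$, such that it holds on $[\rho,\rho']$. A vector of weights is *interior* if both coordinates are positive. The unit vectors are $e_0,e_1$.

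The *game $(\rho,\alpha)$* starts at $\rho$ with $\mathcal F_\rho$-measurable weights $a_{\rho-}=\alpha\ge0$ and with $b_{\rho-}=1$. It has a saddle point by the minimax theorem. For a strategy $b$ in this game, put
$$B_t=\int_{[\rho,t]}F\,|db|,\qquad \xi_t=B_t+b_tG_t,\qquad \xi_\infty=B_\infty,\qquad M^i_t=\operatorname*{ess\,inf}_{\gamma\ge t}E_t\xi^i_\gamma .$$
Stopping at $\gamma$ costs type $i$ the amount $\xi^i_{\gamma-}\ge\xi^i_\gamma$, and a short delay approximates $\xi^i_\gamma$. So $M^i_\rho$ is her minimal cost. We say that $b$ *guarantees* $y$ if $M_\rho\ge y$.

The value of the game $(\rho,\alpha)$ is $\max_b\alpha\cdot M_\rho$. It is therefore convex and homogeneous in $\alpha$, and Lipschitz with constant $E_\rho\Theta$.

**Lemma 3.1.** *$V$ is continuous, and Lipschitz in $m$ locally uniformly in $x$. The value of the game $(\rho,\alpha)$ is*
$$V_\rho(\alpha):=e^{-r\rho}V\big(X_\rho,(Z^0_\rho\alpha^0,Z^1_\rho\alpha^1)\big).$$
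*Also, $V_t(\alpha)\to0$ as $t\to\infty$.*

*Proof.* Denote the value by $\mathcal V_\rho(\alpha)$, with $\mathcal V_\infty=0$. If $X_\rho$ takes countably many values, shift optimal strategies from those states and from a countable dense set of weights. The strong Markov property and the Lipschitz bound give $\mathcal V_\rho=V_\rho$.

For $\rho\le\rho'$, either player can wait until $\rho'$ and then play optimally. Hence
$$|\mathcal V_\rho(\alpha)-E_\rho\mathcal V_{\rho'}(\alpha)|\le|\alpha|\,E_\rho\big[\operatorname{osc}_{[\rho,\rho']}F+\operatorname{osc}_{[\rho,\rho']}G\big].\tag{2}$$
Apply (2) from $x'\downarrow x$, with $\rho=0$ and $\rho'$ the exit time of a fixed interval $(x,x_1)$. Do likewise for $x'\uparrow x$. This proves continuity in $x$, uniformly for bounded $m$. For general $\rho$, apply (2) with the first visit to $2^{-n}\mathbb Z$ after $\rho$, and let $n\to\infty$.

The Lipschitz constant of $V(x,\cdot)$ in $m^i$ is at most $E^i_x\Theta^i$. This is locally bounded, because
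$$E^i_x\Theta^i\ge E^i_x[e^{-rT_{x'}};T_{x'}<\infty]\,E^i_{x'}\Theta^i,$$
where $T_{x'}$ is the hitting time of $x'$. Finally, $\alpha\cdot F_t\le V_t(\alpha)\le|\alpha|E_t\sup_{s\ge t}|F_s|$. ∎

Define $K_t$, $\partial V_t$ and $u_t$ from $V_t$ as in Section 1. The set $K_t$ is convex, contains $F_t$, and lies below $G_t$. Each $u^i$ is upper semicontinuous, being an infimum of continuous difference quotients. The definitions give:

**(P)** If $u^i_t(\alpha)=G^i_t$ and $c>0$, then $V_t(\alpha+ce_i)=V_t(\alpha)+cG^i_t$, and every $y\in\partial V_t(\alpha+ce_i)$ has $y^i=G^i_t$.

**Lemma 3.2.** *Every integrable $\mathcal F_\rho$-measurable $y\in K_\rho$ is guaranteed by some $b$.*

*Proof.* The guaranteed vectors form a convex set in $L^1(\mathcal F_\rho;\mathbb R^2)$, stable under lowering coordinates. This set is closed. Indeed, along the convex combinations given by compactness, $\xi_{\gamma+\eta}$ converges in $L^1$ for almost every $\eta>0$, where on $\{\gamma=\infty\}$ we use $F_\infty=0$. Then let $\eta\downarrow0$.

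If $y$ lay outside this set, Hahn–Banach would give a bounded $\alpha\ge0$ with $E[\alpha\cdot y]>EV_\rho(\alpha)$. This contradicts $y\in K_\rho$. ∎

The process $M$ is a càdlàg submartingale. Write $M=N+Q$, with $N$ a continuous martingale and $Q$ increasing from $Q_\rho=0$. Define
$$Y_t=\frac{M_t-B_t}{b_t}\quad(\text{when }b_t>0),\qquad U_t=\xi_t-M_t=b_t(G_t-Y_t)\ge0.$$
Products with $b_t=0$ are read as zero. The continuation of $b$ guarantees $Y_t$, so $Y_t\in K_t$. Also
$$M_\rho=(1-b_\rho)F_\rho+b_\rho Y_\rho\in K_\rho,\qquad \Delta U_t=-(G_t-F_t)|\Delta b_t|-\Delta Q_t.\tag{3}$$
Thus $M^i_\rho=G^i_\rho$ forces $b_\rho=1$. Similarly, $U^i_{t-}=0$ forces $\Delta b_t=0$ and $U^i_t=0$.

**Lemma 3.3 (duality gap).** *Let $\rho\le s\le s'$ be finite stopping times, and let $a$ be optimal in the game $(s,\alpha)$. Reading $U_{s-}$ as $U_s$, we have*
$$\begin{aligned}b_s\big(V_s(\alpha)-\alpha\cdot Y_s\big)\ge E_s\Big[&\,b_{s'}\big(V_{s'}(a_{s'})-a_{s'}\cdot Y_{s'}\big)+\int_{(s,s']}\big(V_t(a_t)-a_t\cdot F_t\big)|db_t|\\&+\int_{[s,s']}U_{t-}\cdot|da_t|+\int_{(s,s']}a_t\cdot dQ_t\Big].\end{aligned}\tag{4}$$

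*Proof.* For any strategy $a$ from $(s,\alpha)$, Fubini's theorem gives
$$\int_{(s,s']}R\,|db|+b_{s'}(a_{s'}\cdot Y_{s'}+C_{s'})=\int_{[s,s']}\xi_{t-}\cdot|da_t|+a_{s'}\cdot M_{s'}-\alpha\cdot B_s,$$
with $\xi_{s-}$ read as $\xi_s$. Substitute $\xi=M+U$ and integrate $a\cdot M$ by parts. This yields
$$\begin{aligned}&E_s\Big[\int_{(s,s']}R\,|db|+b_{s'}(a_{s'}\cdot Y_{s'}+C_{s'})\Big]\\&\qquad=b_s\,\alpha\cdot Y_s+E_s\Big[\int_{[s,s']}U_-\cdot|da|+\int_{(s,s']}a\cdot dQ\Big].\end{aligned}\tag{5}$$

Let $\hat R$ be the Snell envelope of $R$. If $a$ is optimal, then $\hat R_s=V_s(\alpha)$. The continuation of $a$ is admissible in the game $(t,a_t)$, so $\hat R_t\ge V_t(a_t)+C_t$. Optional sampling gives
$$b_s\hat R_s\ge E_s\Big[\int_{(s,s']}\hat R\,|db|+b_{s'}\hat R_{s'}\Big].$$
Subtract (5). ∎

All four terms on the right of (4) are nonnegative. Consequently, **if $b_s>0$, $Y_s\in\partial V_s(\alpha)$, and $a$ is optimal for $(s,\alpha)$**, then from time $s$ on:

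- **(E1)** $Y_t\in\partial V_t(a_t)$ whenever $b_t>0$;
- **(E2)** $V_t(a_t)=a_t\cdot F_t$ for $|db|$-a.e. $t>s$;
- **(E3)** $U^i_{t-}=0$ for $|da^i|$-a.e. $t$;
- **(E4)** $a^i_t\,dQ^i_t=0$.

Related optimality conditions appear in [DPS]. We will also need (4) for perturbed weights.

## 4. Where the uninformed player stops

In Sections 4–6 we assume (A)–(C).

Fix $\rho$. Take a rational $\eta>0$ and rationals $x_-<x_0<x_+$ in $I$ with $h\ne0$ on $[x_-,x_+]$. Let $s_0$ be the first visit to $x_0$ after $\rho+\eta$, and let $s$ be the next exit time from $(x_-,x_+)$. Call $[s_0,s]$ a *test interval*. There are countably many test intervals. By (B), almost surely every open time interval after $\rho$ contains one.

**Lemma 4.1.** *For a test interval, the conditional law of $A_s-A_{s_0}$ given $\mathcal F_{s_0}$ has no atoms. If $\alpha$ is interior and $\mathcal F_{s_0}$-measurable, then $\partial V_s(\alpha)=\{u_s(\alpha)\}$ a.s.*

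*Proof.* Under either $P^i$, the variable $|A_s-A_{s_0}|$ is the exit time of the regular diffusion obtained from the clock $\int|h(X)|\,dt$. Regular diffusions have transition densities with respect to their speed measure [IM, §4.11], which here has no atoms. So the exit time has no atoms.

Each of the convex functions $V(x_\pm,(1,\cdot))$ has countably many kinks. By (1), the odds at time $s$ avoid them a.s. ∎

The next lemma shows that differentiability persists as long as neither type is willing to stop.

**Lemma 4.2.** *Let $s$ be a stopping time with $U_s>0$ and $Y_s=u_s(\alpha)$, where $\alpha\ne0$. Put $\nu=\inf\{t\ge s:\min_iU^i_t=0\}$. Then $Y_t=u_t(\alpha)$ on $[s,\nu)$, and $u_t(\alpha)=F_t$ for $|db|$-a.e. $t\in(s,\nu]$.*

*Proof.* Normalise $|\alpha|=1$. Since $\alpha\cdot u_s(\alpha)\ge V_s(\alpha)$, we have $Y_s\in\partial V_s(\alpha)$. Work on $\{\min_iU^i_s>1/n\}$ and put
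$$s_n=(s+n)\wedge\inf\{t\ge s:\min_iU^i_t\le1/n\}.$$

Fix $i$, and let $a^\varepsilon$ be optimal for $(s,\alpha+\varepsilon e_i)$. The left side of (4) is
$$b_s\big(V_s(\alpha+\varepsilon e_i)-V_s(\alpha)-\varepsilon u^i_s(\alpha)\big),$$
which is $o(\varepsilon)$ in $L^1$. Since $U_-\ge1/n$ on $[s,s_n]$, the third term of (4) gives
$$E\sup_{s\le t\le s_n}|a^\varepsilon_t-\alpha-\varepsilon e_i|=o(\varepsilon).$$
The second term and the Lipschitz bound then give
$$\frac1\varepsilon\int_{(s,s_n]}\big(V_t(\alpha+\varepsilon e_i)-(\alpha+\varepsilon e_i)\cdot F_t\big)|db_t|\longrightarrow0\quad\text{in probability}.$$
The integrand is nonnegative. By Fatou's lemma, $V_t(\alpha)=\alpha\cdot F_t$ and $u^i_t(\alpha)=F^i_t$ for $|db|$-a.e. $t\in(s,s_n]$.

In the same way, the first term of (4) gives $u^i_{s'}(\alpha)=Y^i_{s'}$ on $\{b_{s'}>0\}$, for every stopping time $s'\in[s,s_n]$. The optional section theorem makes this hold simultaneously at all such times.

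The intervals $[s,s_n]$ cover $[s,\nu)$. If $b$ jumps at $\nu$, then $U_{\nu-}>0$ by (3), and they also cover $\nu$. ∎

It remains to control the states at which both players are willing to stop. Put
$$\mathcal N^i=\{x:\text{ for some }m\ne0,\ V(x,m)=m\cdot(f_0,f_1)(x)\text{ and }u^i(x,m)=g_i(x)\}.$$
These sets are closed in $I$ and contained in $O$.

**Lemma 4.3.** *The sets $\mathcal N^0$ and $\mathcal N^1$ have Lebesgue measure zero.*

*Proof.* By symmetry it suffices to treat $\mathcal N=\mathcal N^1$. Write $k=g_1-f_1$.

For $x\in\mathcal N$, the vector $m$ is not a multiple of $e_1$, since $f_1<g_1$. So we can take $m=(1,\psi(x))$, and $\psi(x)\ge0$ is unique by (P). Then
$$y(x):=\big(f_0(x)-\psi(x)k(x),\ g_1(x)\big)\in\partial V(x,m).$$
Put $\chi=\psi e^{-H}$.

Start the game at $x\in\mathcal N$ with these weights. Let $b$ guarantee $y(x)$, and let $a$ be optimal. By (3), $b_0=1$ and $Y_0=y(x)$. Also $a_0=m$, because an initial jump would give $R_0>m\cdot F_0=V(x,m)$.

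**Step 1: $\chi$ is flat.** Near time $0$ we have $U^0>0$ and $Y^1>F^1$. There $a^0=1$ by (E3), and (E1) gives
$$(Y^0_t-F^0_t)+a^1_t(Y^1_t-F^1_t)\ge0.$$
If $X_t\in\mathcal N$, put $\ell=\psi(X_t)Z^0_t/Z^1_t$. Since $Y_t\in K_t$,
$$(Y^0_t-F^0_t)+\ell\,(Y^1_t-F^1_t)\le0.$$
Hence $\ell\le a^1_t\le\psi(x)$. By (1), almost surely,
$$\chi(X_t)\le\chi(x)e^{A_t}\quad\text{for all small }t\text{ with }X_t\in\mathcal N.\tag{6}$$

The process returns to $x$ at arbitrarily small times, so $h(x)\ge0$ if $\psi(x)>0$. By Brownian scaling, for each $\eta>0$ the probability of hitting $x'$ before time $\eta(x'-x)^2$ stays bounded away from zero as $x'\to x$. As $A_t=O(t)$, (6) forces
$$\limsup_{\mathcal N\ni x'\to x}\frac{\chi(x')-\chi(x)}{(x'-x)^2}\le0.$$

For each $j$, the set $\mathcal N$ is therefore the union over $n$ of the sets
$$\{x\in\mathcal N:\ \chi(x')-\chi(x)\le(x'-x)^2/j\ \text{ for all }x'\in\mathcal N\text{ with }|x'-x|<1/n\}.$$
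Between nearby points of one such set, the bound holds in both directions. By Lebesgue's density theorem, for almost every $x\in\mathcal N$ there are a sequence $\delta\to0$ and points $x_\pm\in\mathcal N$ with
$$x_\pm=x\pm\delta(1+o(1)),\qquad \chi(x_\pm)=\chi(x)+o(\delta^2).\tag{7}$$
These points can be chosen outside any given null set.

Fix such an $x$ with $h(x)\ne0$, and let $\rho$ be the exit time of $(x_-,x_+)$. Then $E\rho\sim\delta^2/\sigma^2(x)$ and $E\rho^2=O(\delta^4)$. Hence, for any bounded process $\zeta$ that tends a.s. to a constant $\zeta_0$ as $t\downarrow0$,
$$E\int_0^\rho\zeta_t\,dt=\zeta_0E\rho+o(\delta^2).\tag{8}$$
Set $c=\chi(x)$, $w=f_0-ce^Hk$ and $\kappa=p_0+cq_0$. The identity $\mathcal L_0(e^Hk)=e^H(\mathcal L_1k-hk)$ gives
$$\kappa=\mathcal L_0w+ce^H\mathcal L_1g_1.$$

**Step 2: $\kappa(x)\le0$.** Put $\hat y^i=e^{-r\rho}Z^i_\rho y^i(X_\rho)$, so that $\hat y\in K_\rho$. Optimality of $a$ gives
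$$w(x)+\psi(x)g_1(x)=V(x,m)\ge E[V_\rho(a_\rho)+C_\rho]\ge E[a_\rho\cdot\hat y+C_\rho].$$

For a small fixed $t_0$ and small $\delta$, we have $\hat y^0\le F^0_\rho\le\min_{[0,\rho]}G^0$ on $\{\rho\le t_0\}$. The complementary event has probability $O(\delta^4)$. By (7) and (8), type 0 therefore contributes at least
$$E\hat y^0-O(\delta^4)=w(x)+\mathcal L_0w(x)E\rho+o(\delta^2).$$
Since $\hat y^1=G^1_\rho$, integration by parts shows that type 1 contributes
$$\psi(x)g_1(x)+E\int_0^\rho a^1_te^{-rt}Z^1_t\mathcal L_1g_1(X_t)\,dt=\psi(x)\big(g_1(x)+\mathcal L_1g_1(x)E\rho\big)+o(\delta^2).$$
Adding the two contributions gives $\kappa(x)\le0$.

**Step 3: $\kappa(x)\ge0$.** Either $\psi(x)=0$ or $h>0$ near $x$. So $\bar a_t=(1,\psi(x)e^{-A_{t\wedge\rho}})$ is a strategy. Up to $\rho$ it keeps the odds equal to $ce^{H(X_t)}$, and its payoff process $\bar R$ has drift $e^{-rt}Z^0_t\kappa(X_t)$. By (7) and the Lipschitz bound,
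$$\bar a_\rho\cdot Y_\rho\le V_\rho(\bar a_\rho)\le\bar a_\rho\cdot F_\rho+o(\delta^2).$$
Apply (5) to $\bar a$, using $m\cdot Y_0=\bar R_0$. We obtain
$$-o(\delta^2)\le E\Big[\int_{(0,\rho]}\bar R\,|db|+b_\rho\bar R_\rho\Big]-\bar R_0=E\int_0^\rho b_te^{-rt}Z^0_t\kappa(X_t)\,dt.$$
Now (8) gives $\kappa(x)\ge0$.

**Step 4: conclusion.** We have shown that $p_0+\chi q_0=0$ a.e. on $\mathcal N$. Differentiating along the points in (7) gives $p_0'+\chi q_0'=0$ a.e. on $\mathcal N$. Thus $p_0q_0'-p_0'q_0=0$ a.e. on $\mathcal N$, and $\mathcal N$ is null by (C). ∎

**Proposition 4.4.** *Suppose that $b_\rho>0$, $Y_\rho\in\partial V_\rho(\alpha)$, and $a$ is optimal for $(\rho,\alpha)$. Put $T=\inf\{t\ge\rho:a^0_ta^1_t=0\}$. Then*
$$u_t(a_t)=F_t\quad\text{for }|db|\text{-a.e. }t\in(\rho,T).$$
*Moreover, $Y_t=u_t(a_t)$ at every $t\in(\rho,T)$ with $U_t>0$.*

*Proof.* First consider $t\in(\rho,T)$ with $U_{t-}>0$. There is a test interval $[s_0,s]\subset(\rho,t)$ such that $U_->0$ on $[s_0,t]$. By (E3), $a$ is constant on $[s_0,t]$. Lemma 4.1 and (E1) give $Y_s=u_s(a_{s_0})$. Lemma 4.2, applied to each of the countably many test intervals, proves both assertions at these times.

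It remains to show that $|db|$ does not charge $\{t\in(\rho,T):U^i_{t-}=0\}$. At $|db|$-almost every such time, (3) gives $b_t>0$ and $Y^i_t=G^i_t$. Then (E1) and (E2) give $X_t\in\mathcal N^i$. By Lemma 4.3 and the occupation formula, the times with $X_t\in\mathcal N^i$ form a Lebesgue-null set.

While $X$ stays in a compact subset of $O$, the process $U^i$ is a nonnegative semimartingale with
$$dU^i=b_-\,dG^i-(G^i-F^i)|db|-dN^i-dQ^i.$$
By the Meyer–Tanaka formula [P, Ch. IV], $\int1_{\{U^i_-=0\}}dU^i$ is increasing. Its continuous martingale part therefore vanishes, and
$$1_{\{U^i_{t-}=0\}}(G^i_t-F^i_t)\,|db_t|\le e^{-rt}Z^i_t\,|\mathcal L_ig_i(X_t)|\,dt.$$
So this part of $|db|$ is absolutely continuous. It is carried by a null set, and hence is zero. ∎

## 5. Reflection is optimal

Let $\Sigma^i_t=\{\alpha\ne0:u^i_t(\alpha)=G^i_t\}$. By upper semicontinuity, this set is closed jointly in $t$ and $\alpha\neq0$. Likewise $\beta_1$ is lower semicontinuous, $\beta_0$ is upper semicontinuous, and $D$ is closed.

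**Lemma 5.1.** *If $X_t\notin D$, then $\Sigma^0_t\cap\Sigma^1_t=\emptyset$.*

*Proof.* Suppose that $x\notin D$ and $u^i(x,m)=g_i(x)$ for both $i$. If $m$ lies on an axis, then $u(x,m)\in K(x)$, a contradiction. So take $m=(1,\varphi)$ interior.

Choose $y\in\partial V(x,m)$ with $y^1=g_1(x)$. Then $y^0<g_0(x)$. Let $b$ guarantee $y$, and let $a$ be optimal. Near $0$ we have $U^0>0$, and so $a^0=1$. If $X_t=x$ and $A_t<0$ at such a time, the odds are below $\varphi$. Then (P) and (E1) force $U^0_t=0$, which is impossible.

Thus $A_t\ge0$ at all small return times to $x$. Exchanging the types gives $A_t\le0$ at all small return times.

Let $d$ be the first visit to $x$ after a test interval $[s_0,s]$. Under $P^i$, the increment $A_d-A_s$ is independent of $\mathcal F_s$ given the two-valued variable $X_s$. So Lemma 4.1 gives $A_d\ne0$ a.s. These times $d$ accumulate at $0$, a contradiction. ∎

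**Construction of $a^*$.** Keep $a^*=m$ until this vector lies in $\Sigma^0_t\cup\Sigma^1_t$.

If $\Sigma^1$ is reached at time $s$, start a *phase of type 1*. Keep $a^{*0}$ constant and set
$$a^{*1}_t=a^{*0}_t\inf_{s\le t'\le t}\tilde\beta_{t'},\qquad \tilde\beta_t=\beta_1(X_t)Z^0_t/Z^1_t.$$
By lower semicontinuity, this infimum is attained and is right-continuous in $t$. The phase ends when $a^*_t\in\Sigma^0_t$, and a symmetric phase of type 0 then begins.

Two rules override the phases. When $X$ enters $D$, set $a^*=0$. If only type $i$ has positive weight, she stops at the first time that $V_t(e_i)=G^i_t$.

Before $X$ enters $D$, Lemma 5.1 shows that successive switching times are distinct. They also cannot accumulate. Indeed, the final weights of a completed phase belong to $\Sigma^0$ and to $\Sigma^1$ at two times of that phase. After normalisation, accumulation would give a common point of the two sets.

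So $a^*$ is well defined, and it has the properties in Theorem 2(1).

**Proposition 5.2.** *The process $L_t=V_t(a^*_t)+\int_{[0,t]}G\cdot|da^*|$ is a continuous supermartingale with $L_0=V(x,m)$. Hence $a^*$ is optimal.*

*Proof.* By (P) and the definition of $D$, jumps of $a^*$ do not change $L$. So $L$ is continuous, $L_0=V(x,m)$, and $\sup_t|L_t|$ is integrable. Also $R\le L$ on $[0,\infty]$. Optimality thus follows from the supermartingale property.

The stopping times up to which $L$ is a supermartingale are stable under maxima and increasing limits. Let $\rho$ be the largest. We show that it could be increased if $P(\rho<\infty)>0$. On $\{a^*_\rho=0\}$ the process $L$ stays constant. Up to symmetry, two cases remain. Write $\alpha=a^*_\rho$.

**Case 1: $u^i_\rho(\alpha)<G^i_\rho$ whenever $\alpha^i>0$.** Choose $\rho'$ so that on $[\rho,\rho']$ we have $a^*=\alpha$, and $u^i_t(\alpha)\le\min_{[\rho,t]}G^i$ for these $i$.

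Let $\rho\le s\le s'\le\rho'$ be stopping times, and let $a$ be optimal for $(s,\alpha)$. By convexity,
$$\begin{aligned}V_s(\alpha)&\ge E_s[V_{s'}(a_{s'})+C_{s'}]\\&\ge E_s\big[V_{s'}(\alpha)-u_{s'}(\alpha)\cdot(\alpha-a_{s'})+C_{s'}\big]\ge E_sV_{s'}(\alpha).\end{aligned}$$
So $L$ is a supermartingale on $[\rho,\rho']$.

**Case 2: $\alpha$ is interior and belongs to $\Sigma^1_\rho$.** Normalise $\alpha^0=1$. Near $\rho$ we have $a^*_t=(1,\ell^*_t)$, where $\ell^*_t=\inf_{[\rho,t]}\tilde\beta$.

Choose $y\in\partial V_\rho(\alpha)$ with $y^1=G^1_\rho$. Since $X_\rho\notin D$, we have $y^0<G^0_\rho$. Let $b$ guarantee $y$, so that $b_\rho=1$ and $Y_\rho=y$. Define the closed interval
$$\Lambda_t=\{\ell\ge0:Y_t\in\partial V_t(1,\ell)\}.$$
It is nonempty near $\rho$, by (E1) and (E3). Property (P) gives two implications:
$$\ell\in\Lambda_t,\ \ell>\tilde\beta_t\ \Longrightarrow\ Y^1_t=G^1_t;\qquad\quad Y^1_t=G^1_t\ \Longrightarrow\ \Lambda_t=[\tilde\beta_t,\infty).\tag{9}$$
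In particular, $\min\Lambda_t\le\tilde\beta_t$.

By (E1), (E3) and (9), an optimal strategy for $(\rho,\alpha)$ does not jump at $\rho$. It is therefore interior near $\rho$. Since $Y^1>F^1$ near $\rho$, Proposition 4.4 gives $b=1$ there, and (E4) gives $Q=0$. Choose $\rho'$ so that all these properties, and $Y^0<G^0$, hold on $[\rho,\rho']$. On this interval $Y$ is a continuous martingale.

Now restart the game at any stopping time $s\in[\rho,\rho']$ with weights $(1,\ell)$, where $\ell\in\Lambda_s$. By (E1) and (E3), an optimal strategy has the form $(1,\ell_t)$ up to $\rho'$. Here $\ell_t\in\Lambda_t$, and $\ell_t$ decreases only when $Y^1_t=G^1_t$. We use this three times.

- Restart at $(\rho,\ell^*_\rho)$. By (9), $\ell_t\ge\ell^*_t$. So $\Lambda_t$ contains a point at least $\ell^*_t$.
- For each rational $c>0$, restart at the first time $s$ with $\tilde\beta_s\le c$, from $\min\Lambda_s\le c$. This shows that $\min\Lambda_t\le\ell^*_t$. Together with the first point, it gives $\ell^*_t\in\Lambda_t$.
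- Restart at $(s,\ell^*_s)$ for each rational time $s$. As long as $Y^1<G^1$, we get $\ell^*_s\in\Lambda_t$, and so $\ell^*_s\le\tilde\beta_t$ by (9). Thus $\ell^*$ decreases only on $\{Y^1=G^1\}$.

It follows that $V_t(a^*_t)=a^*_t\cdot Y_t$ and $dL=a^*_-\cdot dY$ on $[\rho,\rho']$. So $L$ is a martingale there.

In each case $\rho$ can be increased. Hence $\rho=\infty$. ∎

## 6. A pure optimal strategy

Proposition 4.4 describes play before $T$. After $T$, Player 1 must still deter a type who should already have stopped. We show that this also needs no randomisation.

A *promise* is a pair $(\rho,y)$, where $y\in K_\rho$ is integrable and $\mathcal F_\rho$-measurable, and $K_\infty=\{y\le0\}$. Write $(\rho,y)\preceq(\rho',y')$, and say that the second promise is *above* the first, if $\rho\le\rho'$ and
$$y^i\le E_\rho\big[G^i_\gamma1_{\{\gamma<\rho'\}}+y'^i1_{\{\gamma\ge\rho'\}}\big]\quad\text{for }i=0,1\text{ and all stopping times }\gamma\ge\rho.$$
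This relation is transitive. It holds when $y$ is raised within $K_\rho$. It also holds when a dominated submartingale that stays below $G$ leads from $y$ to a vector at most $y'$. If $(\rho,y)\preceq(\tau,F_\tau)$, then the pure time $\tau$ guarantees $y$.

A promise is *terminal* where $y\le F_\rho$, which includes $\{\rho=\infty\}$. It is *tight* where $\rho<\infty$ and $y^i=G^i_\rho$ for some $i$. It is *settled* if it is a.s. terminal or tight.

**Lemma 6.1.** *Let $b_\rho=1$ and $Y_\rho\in\partial V_\rho(\alpha)$, with $\alpha\neq0$. Put $\tau=\inf\{t\ge\rho:b_t<1\}$.*

*(a) Suppose that $\alpha$ is interior, and take $a$ and $T$ as in Proposition 4.4. Then $(\tau\wedge T,M_{\tau\wedge T})$ is a settled promise above $(\rho,Y_\rho)$. It is terminal on $\{\tau<T\}$ and tight on $\{T\le\tau,\ T<\infty\}$.*

*(b) If $Y_\rho=u_\rho(\alpha)$, there is a settled promise above $(\rho,Y_\rho)$.*

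*Proof.* For $t\le\tau$ we have $M_t=(1-b_t)F_t+b_tY_t\in K_t$. So stopping $M$ no later than $\tau$ gives a promise above $(\rho,Y_\rho)$.

(a) Proposition 4.4 and (E1) give $b_t(Y_t-F_t)\le0$ for $|db|$-a.e. $t\in(\rho,T)$. If $\tau<T$, then $\tau$ is an atom of $|db|$ or a limit from the right of such times. Hence $M_\tau\le F_\tau$.

If $T\le\tau$ and $T<\infty$, some $a^i$ first vanishes at $T$. Then (E3) and left-continuity give $U^i_{T-}=0$. By (3), $b_T=1$ and $M^i_T=G^i_T$.

(b) Where the promise is already tight, there is nothing to prove. Elsewhere, take $\nu$ from Lemma 4.2 with $s=\rho$. By (E3), an optimal $a$ equals $\alpha$ as long as $U_->0$. Lemma 4.2 and (E1) then give $b_t(Y_t-F_t)\le0$ for $|db|$-a.e. $t\in(\rho,\nu]$.

So the promise at $\tau\wedge\nu$ is terminal if $\tau<\nu$ or if $b$ jumps at $\nu$. In the remaining case with $\nu<\infty$, it is tight. ∎

**Lemma 6.2.** *If $(\rho,y)$ is tight on $\{\rho<\infty\}$, there is a stopping time $\tau$ with $(\rho,y)\preceq(\tau,F_\tau)$.*

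*Proof.* **Step 1: local progress.** Suppose that $P(\rho<\infty)>0$. We find a settled promise above $(\rho,y)$ whose time is strictly later with positive probability.

By the *lift* of a point of $K_t$ we mean the result of raising first coordinate 0 and then coordinate 1 as far as possible. The lift is a maximal point of $K_t$. Replace $y$ by its lift, and assume by symmetry that $y^1=G^1_\rho$. Let $b$ guarantee $y$. Then $b_\rho=1$ and $Y_\rho=y$.

Call $\alpha\ne0$ a *common normal* of $y$ and $F_\rho$ if both lie in $\partial V_\rho(\alpha)$. The vector $e_1$ is not a common normal. This leaves three cases.

*(i) There is an interior common normal $\alpha$.* An optimal $a$ does not jump at $\rho$, since $R_\rho\le V_\rho(\alpha)=\alpha\cdot F_\rho$. So $T>\rho$ in Lemma 6.1(a). Also $\tau>\rho$, because $y$ is not terminal. That lemma gives the required promise.

*(ii) The vector $e_0$ is a common normal.* Then $y=(F^0_\rho,G^1_\rho)$. Apply (E1)–(E3) with $\alpha=e_0$. Near $\rho$ we have $Y^0_t=V_t(e_0)$, and $Y^0=F^0$ holds $|db|$-a.e. Therefore $dM^0=b_-\,dY^0$, so $Y^0$ is a submartingale there while $b\ge\frac12$. Also $M^1\le Y^1$ near $\rho$, because $F^1_\rho<y^1$. For a suitable $\rho'$ we thus have
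$$(\rho,y)\preceq(\rho',Y_{\rho'})\preceq(\rho',u_{\rho'}(e_0)).$$
Take a strategy guaranteeing $u_{\rho'}(e_0)$. This vector is the greatest element of $\partial V_{\rho'}(e_0)$. By (3), an initial atom is possible only where it equals $F_{\rho'}$, and there the promise is terminal. Elsewhere apply Lemma 6.1(b).

*(iii) There is no common normal.* Then $(y+F_\rho)/2$ lies in the interior of $K_\rho$. Put $\bar F_t=B_t/(1-b_t)$, read as $F_\rho$ when $b_t=1$. As $t\downarrow\rho$, we have $b_t\to1$, $Y_t\to y$ and $\bar F_t\to F_\rho$. By continuity of $V$, near $\rho$,
$$M_t=(2b_t-1)Y_t+2(1-b_t)\,\frac{Y_t+\bar F_t}{2}\in K_t.$$
Let $\hat y_t$ be the lift of $M_t$. Maximality of $y$ gives $\hat y_t\to y$. So $\hat y_t$ and $F_t$ have no common normal near $\rho$. Choose $\rho'$ so that both properties hold on $[\rho,\rho']$. Then $(\rho,y)\preceq(\rho',\hat y_{\rho'})$.

Choose a measurable $\alpha\ne0$ with $\hat y_{\rho'}\in\partial V_{\rho'}(\alpha)$. A strategy guaranteeing $\hat y_{\rho'}$ has no initial atom, by (3) and the inequality $\alpha\cdot F_{\rho'}<V_{\rho'}(\alpha)$. Where $\alpha$ is interior, apply Lemma 6.1(a). Elsewhere maximality gives $\hat y_{\rho'}=u_{\rho'}(\alpha)$, and Lemma 6.1(b) applies.

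**Step 2: exhaustion.** Starting from $(\rho,y)$, choose a $\preceq$-increasing sequence of settled promises $(\rho_n,y_n)$. Require $Ee^{-\rho_{n+1}}$ to be within $1/n$ of its infimum over the settled promises above $(\rho_n,y_n)$.

The sequence $y_n$ is a submartingale bounded above by $\Theta$. So $(\rho_n,y_n)$ converges a.s. to some $(\tau,y_\infty)$. By Lemma 3.1 and continuity of $F$ and $G$, the limit is a settled promise. By the reverse Fatou lemma, it is above every $(\rho_n,y_n)$.

By the choice of the sequence, no settled promise above the limit is later with positive probability. Step 1 now shows that the limit is tight with probability zero. Hence $y_\infty\le F_\tau$. ∎

**Proof of Theorem 2.** Take $m=(1,\varphi)$, and let Player 2 use $a^*$. By Proposition 5.2 this strategy is optimal, and part 1 holds.

If $\partial V(x,m)=\{F_0\}$, then $(x,\varphi)\in S$, the strategy $a^*$ does not jump at $0$, and $\tau^*=0$ is optimal.

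Otherwise, take a strategy $b$ guaranteeing an element of $\partial V(x,m)$ other than $F_0$. By (3), $b_0>0$ and $Y_0\in\partial V(x,m)$. Replace $b$ by $b/b_0$, and apply Lemma 6.1(a) with $a=a^*$. Let $\tau$ be as in that lemma, and let $\tau_S$ be the entry time of $(X,\Phi^*)$ into $S$ before $T$, with $\tau_S=\infty$ if there is none.

If $\tau<T$, Proposition 4.4 gives $\tau_S\le\tau$. Hence $\tau_S\wedge T\le\tau$ always.

On $\{\tau_S<T\}$ we have $M_{\tau_S}\le F_{\tau_S}$. If $\tau_S=\tau$, this is Lemma 6.1(a). If $\tau_S<\tau$, it follows from $M=Y\le u(a^*)$ and right-continuity. Put $\tau^*=\tau_S$ on this event.

On the complement, $(T,M_T)$ is tight wherever $T<\infty$, and we take $\tau^*\ge T$ from Lemma 6.2. Altogether $(0,Y_0)\preceq(\tau^*,F_{\tau^*})$. So $\tau^*$ guarantees $m\cdot Y_0=V(x,m)$. This proves the saddle point property and part 2.

For part 3, (E4) gives $Y=M=N$ on $(0,\tau^*\wedge T)$. If $U_t>0$, Proposition 4.4 shows that $Y_t=u_t(a^*_t)$, which is then the only element of $\partial V_t(a^*_t)$. If $U^j_t=0$, then $Y_t$ is the unique element of that set with $j$th coordinate $G^j_t$. In both cases,
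$$e^{-rt}v^i(X_t,\Phi^*_t)=N^i_t/Z^i_t,$$
and the right side is a continuous $P^i$-martingale. At $\tau_S<T$ we have $N=M\le F$, while $a^*\cdot M\ge a^*\cdot F$ by (E1). Hence $N=F$ there.

The last assertion of the theorem is Proposition 4.4, applied to an arbitrary saddle point with $b_0>0$. ∎

## 7. Proof of Theorem 3

Here $H(x)=3x$ and $h=3/2$. Let $\zeta(x)=e^{-x^2}/20$, and define
$$w(x)=E^0_x\int_0^\infty e^{3X_t}\zeta(X_t)\,dt,\qquad g(x)=1-E^1_x\int_0^\infty\zeta(X_t)\,dt,\qquad f=\frac{w+e^{3x}g}{1+e^{3x}}.$$
The Green density of Brownian motion with drift $\mu$ is at most $1/|\mu|$. Hence $0<w<\frac12<g<1$, and $w<f<g$. The functions are real-analytic and satisfy
$$\mathcal L_0w=-e^{3x}\zeta,\qquad \mathcal L_1g=\zeta,\qquad f-w=e^{3x}(g-f).\tag{10}$$
As $x\to-\infty$, we have $w,f\to0$, and $g$ converges. As $x\to+\infty$, we have $f,g\to1$.

Thus $f_i=f-i$ and $g_i=g-i$ satisfy (A) and (B). We work with these payoffs and with $m=(1,\varphi)$, where $\varphi>e^{3x}$.

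**An optimal strategy for Player 2.** Take $a_t=(1,e^{3x-3t/2})$, which includes an initial jump. It keeps the odds equal to $e^{3X_t}$. Therefore
$$R_t=Z^0_tw(X_t)+a^1_tG^1_t+C_t.$$
By (10), this is a bounded martingale starting at $w(x)+\varphi g_1(x)$.

**An optimal randomised strategy for Player 1.** Let her stop at the rate $\zeta(X)/(g-f)(X)$. By (10), both $\xi^1$ and $B^0+bZ^0w(X)\le\xi^0$ are bounded martingales. Their limits are $B^1_\infty$ and $B^0_\infty$. This strategy thus guarantees $(w(x),g_1(x))$.

It follows that $V(x,m)=w(x)+\varphi g_1(x)$, and both strategies are optimal.

**No pure time is optimal.** Suppose that a pure $\tau$ were optimal, and put $b=1_{[0,\tau)}$. Stopping immediately falls short of $V(x,m)$ by $(\varphi-e^{3x})(g-f)(x)>0$. So $\tau>0$ a.s., and $Y_0\in\partial V(x,m)$.

The measure $|da^1|$ has a positive density on $(0,\infty)$. Hence (E3), which uses only (A), gives $U^1_{t-}=0$ for almost every $t$, and then for every $t>0$. By (3), $b$ cannot jump. Thus $\tau=\infty$.

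Against $\tau=\infty$, type 0 can refrain from stopping and type 1 can stop at once. The payoff is then $\varphi g_1(x)<V(x,m)$, a contradiction.

Finally, for finite $\tau$, replacing $(f_i,g_i)$ by $(f,g)$ adds a constant to the expected payoff. Restricting Player 1 to finite times does not change the upper value, since $R_{\tau\wedge n}\to R_\tau$ boundedly. A saddle point of the game of [DEG] would therefore give an optimal pure time in the game above. So there is none. ∎
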